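\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Tm}{T_{\rm max}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic Keller-Segel type systems]{A short proof of global well-posedness for logarithmic Keller-Segel type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large-data theorem of Ahn, Kang and Lee on logarithmic Keller-Segel type systems in convex domains. Global existence and uniform boundedness both follow from one application of the maximum principle and one ordinary differential inequality. The argument is the same for all admissible parameters and uses no semigroup smoothing estimates. It also gives uniform boundedness at the endpoint of the range of sensitivities, where the original theorem asserts only global existence.
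\end{abstract}
\maketitle

\section{Introduction}

Cells that follow a chemical signal \cite{KS71} and burglars who return to attractive targets \cite{Short08} both tend to gather in clusters. A basic question about models of such behavior is whether diffusion keeps the density of a cluster finite. We study it for the system
\begin{equation}\label{MODEL}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u-\chi\nabla\cdot(u\nabla\log v)-\sigma uv+\varphi,\qquad & x\in\Omega,\ t>0,\\
\partial_t v=\Delta v-v+uv^{\lambda}+\psi, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}
\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^d$ with outer unit normal $\nu$. The constants $\chi,\sigma,\lambda$ and the sources $\varphi,\psi$ are non-negative. The choice $\sigma=\lambda=0$, $\varphi=\psi=0$ gives the logarithmic Keller-Segel system (KS). For $\sigma>0$ one obtains urban crime models (UC), with $u$ the density of offenders and $v$ the attractiveness of a location.

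For (KS), Winkler \cite{W11} proved global classical solvability when $\chi<\sqrt{2/d}$, and Fujie \cite{F15} showed that these solutions are bounded. The range was slightly enlarged by Lankeit \cite{L16} for $d=2$ and by Le \cite{Le25} for $d\ge3$. For (UC), Rodr\'iguez \cite{R13} treated $(\chi,d,\lambda)=(1,2,0)$, and Freitag \cite{F18} treated $\lambda=1$, $\chi<2/d$. See Li-Xiang \cite{LX26} for recent results with logistic damping.

Ahn-Kang-Lee \cite[Theorem 1]{AKL21} obtained global solutions of \eqref{MODEL} in convex domains for $0\le\lambda<1$ and
\begin{equation}\label{CHI}
\chi\le\chi_{d,\lambda}:=\frac2d\Bigl(1-\lambda+\sqrt{(1-\lambda)^2+2d\lambda(1-\lambda)}\Bigr).
\end{equation}
They derive a parabolic equation for
\[
\frac{u}{v^{1-\lambda}}+\theta|\nabla\log v|^2,\qquad \theta=\lambda+\frac\chi2,
\]
following an idea that they trace to Yang-Chen-Liu \cite{YCL01} and to Winkler (compare \cite{W10}; see Jiang \cite{J26} for a recent development in the logistic model). They then run three different comparison arguments, according to the size of $\chi$ and the form of the sources. Four bootstrap arguments with the heat semigroup, two for $u$ and two for $v$, finish their proof.

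The purpose of this paper is to prove their theorem more simply. We keep their two building blocks $\rho=u/v^{1-\lambda}$ and $|\nabla w|^2$, where $w=\log v$, and apply the maximum principle once, to
\[
Y=\rho+(\theta+\delta)\bigl(|\nabla w|^2+w-\overline w\bigr).
\]
Here $\overline w(t)$ is the spatial mean of $w$, and $\delta>0$ is of the order of $(1+\max|\nabla w|)^{-1}$. The term $w-\overline w$ supplies damping for $|\nabla w|^2$, and the extra weight $\delta$ supplies damping for $\rho$. Neither effect needs $\sigma>0$, a sign or structure of $\nabla\psi$, or strict inequality in \eqref{CHI}, so the three cases merge. The cost of both changes is linear in $\max|\nabla w|$, whereas $Y$ controls $|\nabla w|^2$, and the estimate closes. A bound on $\nabla\log v$ is in turn a Harnack inequality for $v$. Hence it suffices to bound $\int_\Omega v$, and this replaces all four bootstrap arguments.

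Adding a function to its squared gradient is Bernstein's classical device. It appears for the logarithm of a positive solution in Hamilton's gradient estimate \cite{H93}, and a multiple of $v$ is added in one of the three cases of \cite{AKL21}.

The hypotheses on the data are those of \cite{AKL21}.

\begin{assumption}\label{ASS}
The functions $u_0,v_0,\varphi,\psi$ are non-negative. For some $\alpha\in(0,1)$,
\[
u_0,v_0\in\mathcal C^{2+\alpha}(\overline\Omega),\qquad \min_{\overline\Omega}v_0>0,\qquad \partial_\nu u_0=\partial_\nu v_0=0\ \mbox{ on }\partial\Omega.
\]
Furthermore, $\varphi\in\mathcal C^1(\overline\Omega\times[0,\infty))$, $\psi\in\mathcal C^2(\overline\Omega\times[0,\infty))$, and $\varphi$, $\psi$, $\nabla\psi$ are bounded on $\Omega\times(0,\infty)$.
\end{assumption}

\begin{theorem}\label{THM}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain with smooth boundary, and let Assumption~\ref{ASS} hold. If $\sigma\ge0$, $0\le\lambda<1$ and $0\le\chi\le\chi_{d,\lambda}$, then \eqref{MODEL} has exactly one global solution with $u\ge0$, $v>0$ and
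\[
u,v\in\mathcal C^{2+\alpha,1+\frac\alpha2}(\overline\Omega\times[0,T])\qquad\mbox{for every }T>0.
\]
Suppose in addition that one of the following holds:
\begin{itemize}
\item[(a)] $\sigma>0$ and $\inf_{t\ge0}\int_\Omega\psi(\cdot,t)>0$;
\item[(b)] $\varphi\equiv0$ and $\psi$ depends only on $t$.
\end{itemize}
Then
\begin{equation}\label{BOUND}
\sup_{t>0}\Bigl(\norm{u(\cdot,t)}_{L^\infty(\Omega)}+\norm{v(\cdot,t)}_{L^\infty(\Omega)}+\norm{\nabla\log v(\cdot,t)}_{L^\infty(\Omega)}\Bigr)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{THM} contains \cite[Theorem 1]{AKL21}, where \eqref{BOUND} is proved for $\chi<\chi_{d,\lambda}$ only. In particular, the solutions of {\rm(KS)} remain bounded at $\chi=\chi_{d,0}=4/d$, that is, at $\chi=2$ in the plane. The results of \cite{AKL21} on small data and long-time behavior are not discussed here.
\end{remark}

Section~\ref{SEC2} contains the local theory and a lower bound for $v$, both standard. The a priori estimates and the proof of Theorem~\ref{THM} are in Section~\ref{SEC3}. The hypotheses in the first two sentences of the theorem are in force throughout, and $Q_T=\overline\Omega\times[0,T]$.

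\section{Local well-posedness}\label{SEC2}

Let $\norm{\cdot}_{\alpha}$ and $\norm{\cdot}_{2+\alpha}$ be the norms of $\mathcal C^{\alpha,\frac\alpha2}(Q_T)$ and $\mathcal C^{2+\alpha,1+\frac\alpha2}(Q_T)$. We use the classical theory of the linear problem
\[
\partial_ty=\Delta y+B\cdot\nabla y+cy+f,\qquad\partial_\nu y=0,\qquad y(\cdot,0)=y_0,
\]
where $y_0\in\mathcal C^{2+\alpha}(\overline\Omega)$ and $\partial_\nu y_0=0$; see \cite[Chapter IV, \S5 and \S9]{LSU}. If $B,c,f\in\mathcal C^{\alpha,\frac\alpha2}(Q_T)$, there is a unique solution, and for $p>d+2$,
\begin{align}
\norm{y}_{2+\alpha}&\le C\bigl(\norm{f}_\alpha+\norm{y_0}_{\mathcal C^{2+\alpha}}\bigr),\label{SCH}\\
\norm{y}_\alpha+\norm{D^2y}_{L^p(Q_T)}&\le C\bigl(\norm{f}_{L^p(Q_T)}+\norm{y_0}_{\mathcal C^{2}}\bigr).\label{LP}
\end{align}
Apart from $\Omega,\alpha,p$, the constants depend only on upper bounds for $T$ and for the norms of $B,c$. These are the H\"older norms in \eqref{SCH} and the supremum norms in \eqref{LP}.

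\begin{lemma}\label{LOCAL}
Problem \eqref{MODEL} has a unique maximal solution, defined for $t<\Tm\in(0,\infty]$, with $v>0$ and $u,v\in\mathcal C^{2+\alpha,1+\frac\alpha2}(Q_T)$ for all $T<\Tm$. It satisfies $\nabla v\in\mathcal C^{2,1}(\Omega\times(0,\Tm))$ and
\begin{equation}\label{LOW}
u\ge0,\qquad v\ge e^{-t}\min_{\overline\Omega}v_0.
\end{equation}
If $\Tm<\infty$, then $u+v+|\nabla\log v|$ is unbounded on $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Consider the pairs $(\tilde u,\tilde v)$ that equal $(u_0,v_0)$ at $t=0$ and lie within $\norm{\cdot}_\alpha$-distance $\frac12\min v_0$ of $(u_0,v_0)$. Solve the second equation of \eqref{MODEL} with $\tilde u\tilde v^\lambda$ in place of $uv^\lambda$, and then solve the first equation, which is linear in $u$. For $T\le1$ one has
\[
\norm{y-y(\cdot,0)}_\alpha\le C\sqrt T\norm{y}_{2+\alpha}.
\]
Together with \eqref{SCH}, applied to the solutions and to their differences, this shows that $(\tilde u,\tilde v)\mapsto(u,v)$ is a contraction of this set for small $T$. The admissible $T$ depends only on bounds for $1/v_0$, for the $\mathcal C^{2+\alpha}$ norms of $u_0,v_0$, and for the H\"older norms of $\varphi,\psi$. Existence and uniqueness follow. The comparison principle gives \eqref{LOW}. Since $\nabla(uv^\lambda+\psi)$ is H\"older continuous, interior regularity \cite[Chapter 3, \S5]{Fr} gives $\nabla v\in\mathcal C^{2,1}$.

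Suppose that $\Tm<\infty$ and that $u,v,\nabla\log v$ are bounded. The following bounds are then uniform in $T<\Tm$. By \eqref{LP} and \eqref{LOW}, $\norm{v}_\alpha$ and $\norm{\Delta\log v}_{L^p(Q_T)}$ are bounded. Next, \eqref{LP} with $B=-\chi\nabla\log v$, $c=0$ and $f=\varphi-\sigma uv-\chi u\Delta\log v$ bounds $\norm{u}_\alpha$. Finally, \eqref{SCH} bounds $\norm{v}_{2+\alpha}$ and then $\norm{u}_{2+\alpha}$. So the solution extends past $\Tm$, which is impossible.
\end{proof}

From now on $(u,v)$ is this solution. Integration of \eqref{MODEL} over $\Omega$ gives
\begin{equation}\label{MASS}
\frac{d}{dt}\int_\Omega u+\sigma\int_\Omega uv=\int_\Omega\varphi,\qquad
\frac{d}{dt}\int_\Omega v+\int_\Omega v=\int_\Omega(uv^\lambda+\psi).
\end{equation}
The next lemma is needed only in case (a). Its proof is a familiar use of heat kernel positivity, as in \cite{F15,AKL21}.

\begin{lemma}\label{LOWER}
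If $\inf_{t\ge0}\int_\Omega\psi(\cdot,t)>0$, then $v\ge\eta$ on $\overline\Omega\times[0,\Tm)$ for some $\eta>0$.
\end{lemma}

\begin{proof}
By \eqref{MASS}, $\int_\Omega v\ge m_0:=\min\{\int_\Omega v_0,\ \inf_{t}\int_\Omega\psi\}>0$. The Neumann heat kernel at time one is continuous and positive on $\overline\Omega\times\overline\Omega$ (see \cite{Ito}), so it has a minimum $\kappa>0$. Since $\partial_tv\ge\Delta v-v$, we get $v(\cdot,t)\ge e^{-1}\kappa m_0$ for $t\ge1$. For $t\le1$ use \eqref{LOW}.
\end{proof}

\section{Global well-posedness for large data}\label{SEC3}

We write
\[
a=1-\lambda\in(0,1],\qquad\theta=\lambda+\frac\chi2,\qquad\ell={\rm diam}\,\Omega,\qquad w=\log v,\qquad\rho=\frac{u}{v^{a}}.
\]
As $\chi_{d,\lambda}$ is the positive root of $d\chi^2=4a(2\lambda+\chi)$, the hypothesis on $\chi$ says that
\begin{equation}\label{COND}
d\chi^2\le8a\theta.
\end{equation}
In this section, constants may depend on $\Omega$, the parameters and the data, but never on $T$.

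\begin{proposition}\label{PROP}
Let $0<T<\Tm$, and assume that $\varphi/v^a\le K$ and $|\nabla\psi|/v\le K$ in $Q_T$. Then
\[
\rho+|\nabla w|\le C(K)\qquad\mbox{in }Q_T.
\]
\end{proposition}

\begin{proof}
$\bullet$ \emph{The equations.} Put $L=\partial_t-\Delta-2\nabla w\cdot\nabla$ and $g=\rho+\psi/v-1$. The second equation of \eqref{MODEL} reads
\begin{equation}\label{W}
\partial_tw=\Delta w+|\nabla w|^2+g.
\end{equation}
Its mean over $\Omega$ shows that $\overline w(t)=|\Omega|^{-1}\int_\Omega w$ satisfies $\overline w{\,}'\ge-1$, and its gradient is $L\nabla w=\nabla g$. Therefore
\begin{align}
L(w-\overline w)&\le\rho+\frac\psi v-|\nabla w|^2,\label{E1}\\
L|\nabla w|^2&=2\nabla w\cdot\nabla\rho-2|D^2w|^2-2\frac\psi v|\nabla w|^2+2\nabla w\cdot\frac{\nabla\psi}{v}.\label{E2}
\end{align}
For $u=v^a\rho$ we have
\[
\partial_tu=v^a(\partial_t\rho+a\rho\,\partial_tw),\qquad\nabla u-\chi u\nabla w=v^a\bigl(\nabla\rho+(a-\chi)\rho\nabla w\bigr).
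\]
Inserting these and \eqref{W} into the first equation of \eqref{MODEL}, we find
\begin{equation}\label{E3}
L\rho=-2\theta\nabla w\cdot\nabla\rho-\chi\rho\Delta w-a(\lambda+\chi)\rho|\nabla w|^2-a\rho g-\sigma v\rho+\frac{\varphi}{v^a}.
\end{equation}
The identities \eqref{E2} and \eqref{E3} are the ones used in \cite{AKL21}.

\smallskip
$\bullet$ \emph{The auxiliary function.} Define the numbers
\[
R=\max_{Q_T}|\nabla w|,\qquad\delta=\frac{1}{a^{-1}+2R},\qquad\beta=\theta+\delta,\qquad\Lambda=\frac\beta\delta,
\]
so that $\delta\le a$, $2\delta R\le1$, $0<\beta\le\theta+1$ and $\Lambda\ge1$. Let
\[
z=\rho+\beta|\nabla w|^2,\qquad Y=z+\beta(w-\overline w).
\]
Since $\Omega$ is convex, $|w-\overline w|\le\ell R$, and so
\begin{equation}\label{CLOSE}
|Y-z|\le\ell\Lambda\qquad\mbox{in }Q_T.
\end{equation}
We will show that $z\le C(K)\Lambda$.

Add \eqref{E3} to $\beta$ times \eqref{E1} and \eqref{E2}. The terms containing $\varphi$ and $\nabla\psi$ contribute at most $K+2\beta RK\le2K\Lambda$. Those containing $\psi/v$ contribute $\frac\psi v(\beta-a\rho-2\beta|\nabla w|^2)\le\frac\psi v(\beta-az)$. Thus, in $\Omega\times(0,T]$,
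\begin{equation}\label{SUM}
\begin{aligned}
LY\le{}&2\delta\nabla w\cdot\nabla\rho-\chi\rho\Delta w-2\beta|D^2w|^2\\
&-a\rho^2-a\chi\rho|\nabla w|^2-\beta|\nabla w|^2+(a+\beta)\rho+\frac\psi v(\beta-az)+2K\Lambda.
\end{aligned}
\end{equation}
In the first line substitute $\nabla\rho=\nabla Y-2\beta D^2w\,\nabla w-\beta\nabla w$. With the matrix $A=\chi\rho I+4\beta\delta\,\nabla w\otimes\nabla w$, that line becomes
\[
2\delta\nabla w\cdot\nabla Y-2\beta\delta|\nabla w|^2-A:D^2w-2\beta|D^2w|^2\le2\delta\nabla w\cdot\nabla Y+\frac{|A|^2}{8\beta}.
\]
By \eqref{COND}, $\delta\le a$ and $2\delta R\le1$,
\begin{align*}
\frac{|A|^2}{8\beta}&=\frac{d\chi^2}{8\beta}\rho^2+\delta\chi\rho|\nabla w|^2+2\beta\delta^2|\nabla w|^4\\
&\le\Bigl(a-\frac a\Lambda\Bigr)\rho^2+a\chi\rho|\nabla w|^2+\frac\beta2|\nabla w|^2.
\end{align*}
These three terms are absorbed by the first three in the second line of \eqref{SUM}. Using $\beta|\nabla w|^2=z-\rho$ and $a+\beta+\frac12\le\theta+3$, we are left with
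\begin{equation}\label{KEY}
\begin{aligned}
LY-2\delta\nabla w\cdot\nabla Y&\le-\frac a\Lambda\rho^2+(\theta+3)\rho-\frac z2+\frac\psi v(\beta-az)+2K\Lambda\\
&\le\frac12(C_1\Lambda-z)+\frac\psi v(\beta-az),
\end{aligned}
\end{equation}
where $C_1=(\theta+3)^2/(2a)+4K$.

\smallskip
$\bullet$ \emph{The maximum principle.} Because $C_1\Lambda\ge\Lambda\ge\beta/a$, the right side of \eqref{KEY} is negative wherever $z>C_1\Lambda$. By \eqref{CLOSE}, this includes all points where $Y>(C_1+\ell)\Lambda$. On $\partial\Omega$ we have $\partial_\nu\rho=\partial_\nu w=0$. Differentiating $\nabla w\cdot\nu=0$ along the tangent vector $\nabla w$ and using convexity, we obtain
\[
\partial_\nu Y=\beta\,\partial_\nu|\nabla w|^2=-2\beta\,\nabla w\cdot D\nu\,\nabla w\le0.
\]
Initially $z\le C_0:=\max_{\overline\Omega}\bigl(u_0v_0^{-a}+(\theta+1)|\nabla\log v_0|^2\bigr)$, and hence $Y\le(C_0+\ell)\Lambda$.

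It follows that $Y\le(C_0+C_1+\ell)\Lambda$ in $Q_T$. Indeed, a larger maximum would be attained at a positive time, and $LY-2\delta\nabla w\cdot\nabla Y<0$ would hold near each point where it is attained. Such a point cannot be interior. At a boundary point, Hopf's lemma \cite[Chapter 2, \S5]{Fr} would give $\partial_\nu Y>0$.

By \eqref{CLOSE} we conclude that
\[
\rho+\beta|\nabla w|^2\le C_2\frac\beta\delta\quad\mbox{in }Q_T,\qquad C_2=C_0+C_1+2\ell.
\]
In particular $R^2\le C_2(a^{-1}+2R)$, so $R\le C(K)$. Then $\rho\le C_2(\theta+1)(a^{-1}+2R)\le C(K)$ as well.
\end{proof}

To pass to $u$ and $v$ themselves we need only the total mass of $u$.

\begin{lemma}\label{HARNACK}
In the setting of Proposition~\ref{PROP}, assume also that $\int_\Omega u(\cdot,t)\le N$ for $t\le T$. Then
\[
u+v+|\nabla\log v|\le C(K,N)\qquad\mbox{in }Q_T.
\]
\end{lemma}

\begin{proof}
Let $m(t)=\int_\Omega v(\cdot,t)$. By Proposition~\ref{PROP}, the oscillation of $\log v(\cdot,t)$ is at most $\ell\,C(K)$. Hence $v\le Hm$ in $Q_T$ with $H=e^{\ell C(K)}/|\Omega|$, and \eqref{MASS} gives
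\[
m'+m\le N(Hm)^\lambda+|\Omega|\sup\psi.
\]
Since $\lambda<1$, $m'$ is negative whenever $m$ exceeds a constant depending on $K$ and $N$. This bounds $m$, then $v\le Hm$, and then $u=\rho v^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}]
By Lemma~\ref{HARNACK}, $u+v+|\nabla\log v|$ is bounded on $\Omega\times(0,\Tm)$ as soon as $K$ and $N$ can be chosen independently of $T<\Tm$.

If $\Tm$ were finite, \eqref{LOW} would provide such a $K$, and by \eqref{MASS} we could take $N=\int_\Omega u_0+\Tm|\Omega|\sup\varphi$. This contradicts Lemma~\ref{LOCAL}. So $\Tm=\infty$, which proves the first assertion.

In case (a), the bound $v\ge\eta$ of Lemma~\ref{LOWER} provides $K$, and by \eqref{MASS} we may take
\[
N=\max\Bigl\{\int_\Omega u_0,\ \frac{|\Omega|\sup\varphi}{\sigma\eta}\Bigr\}.
\]
In case (b) we take $K=0$ and $N=\int_\Omega u_0$. This proves \eqref{BOUND}.
\end{proof}

\end{document}
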